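# Quantization of the Hall current at all times in the Harper-Hofstadter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Hall current of the Harper-Hofstadter model after a uniform force $F$ has been switched on. For every magnetic flux, rational or irrational, and every gap, we prove that an explicit ramp of duration $t_0\propto F^{-1}\ln(1/F)$ keeps the Hall conductivity within $e^{-(\gamma-\eta)/F}$ of the Chern number at all later times. No time average is needed. Here $\eta>0$ is arbitrary and $\gamma$ is the integral of the Lyapunov exponent across the gap. At flux $1/3$ we also obtain the leading correction to the infinite-time average. Outside a sparse set of forces it equals $-F^{1/2}e^{-\gamma/F}$ times an explicit positive periodic function of $1/F$, so the exponent is exact in this case.

## I. Introduction

In linear response the Hall conductivity of a band insulator is a Chern number $C$ [1,2]. Power-law corrections in the driving force are known to vanish. This was shown for adiabatic flux insertion in Refs. [3,4]. For a uniform force it was shown by Marcelli and Monaco [5] and, with interactions, by Wesle *et al.* [6]. The last two works give an error $O(F^\infty)$ in an *almost* stationary state. They do not control the current at arbitrarily long times, when Zener tunnelling can act.

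The long-time problem is of a different nature. Avron and Kons [7] showed that at finite $F$ the Floquet bands generically have zero Chern number, because small gaps open at their resonances. The charge carried by a perfectly prepared Floquet band was related to these gaps in Refs. [8,9].

To state the problem for a state that is actually prepared, let the force reach the value $F$ at time $t_0$. Let $j_y(t)$ be the transverse current density. With $\hbar$, the hopping and the lattice spacing equal to one, define

$$
\sigma(t)=\frac{2\pi j_y(t)}{F},\qquad \bar\sigma=\lim_{t\to\infty}\frac1t\int_{t_0}^{t_0+t}\sigma(t')\,dt' . \tag{1}
$$

Wauters and Santoro [10] studied $\bar\sigma$ at flux $1/3$, numerically and by perturbative arguments. They found corrections of order $F^2$ below a crossover force $F^*\sim1/\ln t_0$, and corrections $e^{-\gamma/F}$ above it, with a fitted $\gamma\simeq0.5$. Their ramps thus need an exponentially long $t_0$ to reach the exponential regime.

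Here we prove the exponential law and strengthen it in three ways.

1. It holds for the instantaneous current, uniformly in $t\ge t_0$, at every flux. This includes irrational fluxes, where there is no finite Floquet matrix.
2. A ramp lasting $O(\ln(1/F))$ Bloch periods suffices. A given preparation time therefore covers forces down to order $(\ln t_0)/t_0$.
3. The exponent is explicit. At flux $1/3$ we also determine the sign and the prefactor of the correction.

Section II introduces the model and the protocol. Section III states and proves the results. We bound the current of an almost stationary state in Sec. III A, treat the switch-on in Sec. III B, and evaluate the effect of the resonances in Secs. III C and III D. Section IV concludes, and three appendices contain the supporting estimates.

## II. The Harper-Hofstadter model

We work on the infinite lattice, with flux $\alpha$ per plaquette. In the Landau gauge the momentum $k$ along $y$ is conserved, and the Hamiltonian splits into chains

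$$
h_k=-T-T^\dagger-2\cos(k+2\pi\alpha X), \tag{2}
$$

where $(T\psi)(l)=\psi(l+1)$ and $(X\psi)(l)=l\psi(l)$. The Fermi energy lies in a gap of the two-dimensional spectrum, and $P_k$ is the Fermi projector.

The state $\rho_k(t)$ evolves from $P_k$ with the Hamiltonian $h_k-Ff(t/t_0)X$. For $t\ge t_0$ this Hamiltonian is $H_k=h_k-FX$. The setting is gauge equivalent to that of Ref. [10].

Call a family of operators covariant if $TA_kT^\dagger=A_{k+2\pi\alpha}$. On bounded covariant families the trace per unit area, $\mathcal T(A)=\int_0^{2\pi}\frac{dk}{2\pi}\langle0|A_k|0\rangle$, is cyclic. The current and the Chern number are

$$
j_y(t)=\mathcal T\big(\partial_kh\,\rho(t)\big),\qquad C=2\pi\,\mathcal T\big(P\,[[X,P],\partial_kP]\big). \tag{3}
$$

The integer $C$ is invariant under smooth deformations of the projector [2]. Hence $P$ may be replaced by $\rho(t)$ in its definition.

Let $(a_k,b_k)$ be the gap of $h_k$ that contains the Fermi energy, and let $L_k(E)>0$ be the Lyapunov exponent there. In the gap the transfer matrices are uniformly hyperbolic [11]. By periodicity, or by unique ergodicity when $\alpha$ is irrational, the Green function decays at every rate below $L_k(E)$, uniformly along the chain. Therefore

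$$
e^{\theta X}h_ke^{-\theta X}-E\quad\text{has a bounded inverse if }|\theta|<L_k(E). \tag{4}
$$

The tunnelling exponents are

$$
\gamma(k)=\int_{a_k}^{b_k}L_k(E)\,dE,\qquad \gamma=\min_k\gamma(k). \tag{5}
$$

For irrational $\alpha$, $\gamma(k)$ is constant. For $\alpha=p/q$, Chambers' relation [12] reads $2\cosh qL_k=|D(E)\pm2\cos qk|$, with $D$ a polynomial, and gives

$$
\gamma=\frac1q\int_{\rm gap}\operatorname{arccosh}\Big(\frac{|D(E)|}{2}-1\Big)\,dE . \tag{6}
$$

Our switching function is monotone, with $f(0)=0$, $f(1)=1$ and

$$
f'(s)\propto e^{-\cosh[\ell(2s-1)]}\quad(0<s<1),\qquad \ell=2\ln\frac1F,\qquad t_0=\frac{2K\ell}{F}. \tag{7}
$$

The constant $K$ is independent of $F$.

We write $\rho=\rho(t_0)$. The symbol $O^*(x)$ denotes a quantity bounded by $|x|$ times a fixed power of $1/F$, and $c,M$ are positive constants that may change from line to line. By Duhamel's formula, $n$-fold $k$-derivatives of $\rho$ and $n$-fold commutators of $X$ with $\rho$ are $O(t_0^n)=O^*(1)$. The ordinary adiabatic theorem gives $\|\rho-P\|=O(F+F^2t_0)=O(F\ell)$.

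Finally, $H_k$ has compact resolvent, and its eigenvalues are simple because the Wronskian is constant. These are the Landau-Stark levels [13]. We label them $\varepsilon_m(k)$ by continuation from $mF$ as $h_k$ is scaled up from zero. They are analytic and $2\pi$-periodic, with

$$
|\varepsilon_m-mF|\le4,\qquad \varepsilon_{m+1}(k+2\pi\alpha)=\varepsilon_m(k)+F. \tag{8}
$$

Let $\psi_m(k)$ be real normalized eigenvectors, and let $n_m=\langle\psi_m|\rho|\psi_m\rangle$ be their occupations. Inserting this basis in $\mathcal T$ and shifting $k$ in each term gives

$$
\mathcal T(A)=\int_0^{2\pi}\frac{dk}{2\pi}\,\langle\psi_0|A_k|\psi_0\rangle . \tag{9}
$$

## III. Results

**Theorem 1.** *Fix any flux, any gap and any $\eta>0$. If $K$ is large enough, then for all sufficiently small $F>0$ the limit $\bar\sigma$ exists and*

$$
\sup_{t\ge t_0}|\sigma(t)-C|\le e^{-(\gamma-\eta)/F}. \tag{10}
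$$

For the second result take $\alpha=1/3$ with the lowest band filled, so that $C=1$. Here $D(E)=E^3-6E$, the gap is $(-2,1-\sqrt3)$, and $\gamma(k)$ is minimal at $k=\pi$. A three-point Gauss-Chebyshev evaluation of Eq. (6) by hand gives $\gamma\approx0.41$. This value is not used in the proofs.

At $k=\pi$ the two lowest bands fill $B=[-\sqrt6,-2]\cup[1-\sqrt3,0]$. Let $\Delta_0>0$ be the difference of their momentum-averaged energies. With

$$
Y=\sqrt{D(D-4)},\qquad R=\frac{4+8E^2-E^4}{(E^2-2)^2},
$$

define

$$
I_g=\int_{\rm gap}\frac{dE}{Y},\quad R_g=\frac1{I_g}\operatorname{Re}\int_{\rm gap}\frac{R\,dE}{Y},\quad
I_b=\int_B\frac{dE}{\pi|Y|},\quad R_b=\frac1{I_b}\int_B\frac{R\,dE}{\pi|Y|}. \tag{11}
$$

The path in $R_g$ passes around the pole at $-\sqrt2$. Appendix C shows that $R_g<1<R_b$.

**Theorem 2.** *Let $\alpha=1/3$ and let $K$ be large enough. There is an exceptional set of values of $1/F$, of measure $O(N^{-1/2})$ in $[N,N+1]$, outside which*

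$$
\bar\sigma-1=-\frac{2I_g(R_b-R_g)}{\sqrt{I_b}}\;\sqrt F\,e^{-\gamma/F}\,\big[\mathcal S(\vartheta)+o(1)\big]\qquad(F\to0). \tag{12}
$$

*Here $\vartheta$ is the fractional part of $-\Delta_0/(3F)$, and*

$$
\mathcal S(\vartheta)=\sum_{r\ge0}\sqrt{r+\vartheta}\;e^{-(r+\vartheta)I_g/I_b}.
$$

The function $\mathcal S$ is continuous and positive, and $\mathcal S(0)=\mathcal S(1)$. Hence the exponent in Theorem 1 cannot be increased at this flux.

### A. Current of an almost stationary state

The quantity $\delta_k=\|[H_k,\rho_k(t)]\|$ is constant for $t\ge t_0$. Put $\delta=\sup_k\delta_k$. We show that $\delta$ controls the current at all times.

At $t=t_0$ we use an algebraic argument of the kind given in Refs. [5,6]. Let $A=[\partial_k\rho,\rho]$, so that $\partial_k\rho=[A,\rho]$. Integration by parts and cyclicity give

$$
j_y(t_0)=-\mathcal T(h\,\partial_k\rho)=\mathcal T(A[h,\rho])=\frac{CF}{2\pi}+\mathcal T(A[H,\rho]). \tag{13}
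$$

The last term is $O(t_0\delta)$. At a later time the same argument gives only $O(t\delta)$, which is useless as $t\to\infty$.

We therefore differentiate the eigenvalue equation. With primes denoting $\partial_k$, it gives $h'\psi_0=\varepsilon_0'\psi_0-(H-\varepsilon_0)\psi_0'$. By Eq. (9),

$$
j_y(t)=\int_0^{2\pi}\frac{dk}{2\pi}\,n_0\varepsilon_0'-\int_0^{2\pi}\frac{dk}{2\pi}\,\langle\psi_0'|[H,\rho(t)]|\psi_0\rangle . \tag{14}
$$

The first term is constant. The second is the time derivative of a bounded function, so its average vanishes. Thus $\bar\sigma$ exists, and

$$
\bar\sigma=\frac1F\int_0^{2\pi}n_0\varepsilon_0'\,dk,\qquad |\sigma(t)-\bar\sigma|\le\frac\delta F\int_0^{2\pi}\|\psi_0'\|\,dk . \tag{15}
$$

The speed $\|\psi_0'\|$ can be exponentially large at an avoided crossing. The total length of the curve $\psi_0(k)$ is nevertheless polynomial. Appendix A proves, for every $\alpha$, that

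$$
\int_0^{2\pi}\|\psi_0'\|\,dk=O(F^{-3}). \tag{16}
$$

Using Eq. (15) at both $t$ and $t_0$, together with Eq. (13), we obtain

$$
\sup_{t\ge t_0}|\sigma(t)-C|\le M\,\delta\,\big(F^{-4}+t_0/F\big). \tag{17}
$$

### B. Effect of the switch-on

Theorem 1 follows from Eq. (17) and the following estimate. For every $\eta>0$, large $K$ and small $F$,

$$
\delta_k\le e^{-(\gamma(k)-\eta)/F}\quad\text{for all }k. \tag{18}
$$

The proof uses exponential weights in the energy variable, an idea from the adiabatic scattering theory of Martinez and of Martinez and Nakamura [14]. We call a quantity *negligible* if it is $O(e^{-M/F})$ for every $M$.

**An analytic protocol.** Let $s=F(t-t_0/2)$, and let $\kappa(s)$ be the time integral of the force. Writing the wave function as $e^{i\kappa X}\psi(s)$ gives

$$
iF\partial_s\psi=h(\kappa(s))\psi,\qquad h(\kappa)=e^{-i\kappa X}h_ke^{i\kappa X}.
$$

The operator $h(\kappa)$ depends on $\kappa$ only through the hopping factors $e^{\pm i\kappa}$.

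Consider the untruncated version of ramp (7), with $\kappa''\propto e^{-\cosh(s/K)}$ on the whole line, $\kappa(-\infty)=0$ and $\kappa'(+\infty)=1$. Since $\cosh\ell\ge1/(2F^2)$, the two evolutions differ negligibly for $|s|\le1/F$. The Gaussian windows used below are negligible outside this range, so we may pass freely between the two ramps.

For the untruncated ramp, $e^{\pm i\kappa(s)}$ is analytic and bounded in $|\operatorname{Im}s|\le K$. For bounded real $\theta$,

$$
\kappa(s+i\theta)=\kappa(s)+i\theta\kappa'(s)+O(1/K),\qquad 0\le\kappa'(s)\le1. \tag{19}
$$

**A weighted estimate.** Choose a smooth function $\varphi(E)$ that increases from $0$ to $\gamma_1=\gamma(k)-\eta/3$. We require that $\varphi'$ have compact support in $(a_k,b_k)$, with $\varphi'<L_k$ on that support. The same $\varphi$ serves for nearby $k$, so by compactness the bounds below are uniform in $k$.

Set $\varphi_-=\varphi$, $\varphi_+=\gamma_1-\varphi$ and $\mathcal E=iF\partial_s$. On $L^2(\mathbb R;\ell^2(\mathbb Z))$ define $\|u\|_\pm=\|e^{\varphi_\pm(\mathcal E)/F}u\|$. With the damping $\mu=\ell^{-2}$, we claim that

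$$
\|u\|_\pm\le\ell^M\,\big\|\big(\mathcal E+i\mu-h(\kappa(s))\big)u\big\|_\pm . \tag{20}
$$

In the energy representation, multiplication by $e^{i\kappa(s)}$ has the kernel $(2\pi F)^{-1}\int e^{i(E-E')s/F}e^{i\kappa(s)}ds$. Conjugation by the weight multiplies this kernel by $e^{(E-E')\theta/F}$, where $\theta(E,E')$ is the difference quotient of $\varphi_\pm$. The contour shift $s\to s+i\theta$ removes the factor and leaves an amplitude that is bounded with all its derivatives. The same holds for $e^{-i\kappa(s)}$.

Up to $O(F)$ in norm, the conjugated operator is therefore the semiclassical quantization of

$$
p(s,E)=E+i\mu-h\big(\kappa(s+i\varphi_\pm'(E))\big).
$$

Off the support of $\varphi'$, self-adjointness gives $\|p^{-1}\|\le1/\mu$. On the support, Eqs. (4) and (19) give $\|p^{-1}\|\le M$ once $K$ is large and $F$ is small. Every derivative of $p^{-1}$ is thus bounded by a power of $\ell$.

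We now use the composition formula and the Calderón-Vaillancourt theorem for operator-valued symbols [15]. They show that the quantization of $p^{-1}$ has norm at most $\ell^M$ and is a left inverse up to $O(F\ell^M)$. This proves Eq. (20).

**Energy content after the ramp.** Let $\psi^-$ and $\psi^+$ be normalized solutions that start in the ranges of $P_k$ and $1-P_k$, respectively. Put $G(s)=e^{-s^2/(2F\ell)}$ and $s_1=(K+2)\ell$.

Since $\mu s_1\to0$, the energy transform of $G(s\pm s_1)e^{\pm\mu s/F}$ is bounded by $e^{o(1/F)}e^{-\ell E^2/(2F)}$, for any choice of signs. The weights $\varphi_\pm$ are Lipschitz and $\ell\to\infty$. Multiplication by these functions therefore has norm $e^{o(1/F)}$ in both weighted spaces.

Let $\Theta(s)$ increase from $0$ to $1$ with $\Theta'\propto G(s+s_1)$. Apply Eq. (20) to $u=\Theta e^{-\mu s/F}\psi^\pm$. Its right side contains $iF\Theta'e^{-\mu s/F}\psi^\pm$.

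Up to a negligible error, this function lives at times before the ramp. There $\psi^\pm$ evolves with $h_k$ and contains only energies at which $\varphi_\pm=0$. The Gaussian bound then gives $\|u\|_\pm\le e^{o(1/F)}$. Multiplying $u$ by $G(s-s_1)e^{\mu s/F}$, and noting that $G(s-s_1)(1-\Theta)$ is negligible, we find

$$
\|G(\cdot-s_1)\psi^\pm\|_\pm\le e^{o(1/F)}. \tag{21}
$$

The bound is unchanged if the window is shifted by $O(F)$.

**The commutator.** For $|t'|\le1$, the matrix element of $e^{-it'H_k}$ between the two evolved states is

$$
\langle\psi^+(s)|e^{iFt'X}\psi^-(s+Ft')\rangle .
$$

After the ramp it does not depend on $s$. Average it with the weight $G(s-s_1)^2$, and apply Parseval's identity and the Cauchy-Schwarz inequality. Since $\varphi_++\varphi_-=\gamma_1$, Eq. (21) bounds it by $e^{-(\gamma_1-o(1))/F}$.

The same bound follows for the norm of $\Phi(t')=e^{-it'H}\rho e^{it'H}-\rho$. Each derivative of $\Phi$ is an iterated commutator with $H$, and is $O^*(1)$. On $[-1,1]$ we have the interpolation inequality

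$$
\|\Phi'\|_\infty\le M_n\|\Phi\|_\infty^{1-1/n}\big(\|\Phi\|_\infty+\|\Phi^{(n)}\|_\infty\big)^{1/n}.
$$

Since $\delta_k=\|\Phi'(0)\|$, a large fixed $n$ yields Eq. (18). This completes the proof of Theorem 1.

### C. Effect of the resonances

From now on $\alpha=1/3$, and we use $\xi=k-\pi$ as the argument of all functions of $k$. Equations (8) and (15) give

$$
F\bar\sigma=\int_{-\pi/3}^{\pi/3}J(\xi)\,d\xi,\qquad J=\sum_{m=0}^2n_m\varepsilon_m',\qquad \sum_{m=0}^2n_m=1. \tag{22}
$$

In the lower gap $2\cosh3L=D-2\cos3\xi$. Hence $\gamma(\xi)$ is even, increases on $(0,\pi/3)$, and has $\gamma''(0)=6I_g$. The upper gap has exponent $\gamma(\xi+\pi/3)$.

Fix a small $\xi_0>0$, and then $\eta<\min\{\gamma/3,\gamma(\xi_0)-\gamma\}$. Take $K$ so large that Eq. (18) holds for both gaps. Put $\delta_0=e^{-(\gamma-\eta)/F}$ and $w=\delta_0^{1/2}$. We call a term *subdominant* if it is $O(e^{-(\gamma+c)/F})$. In particular, $O^*(\delta_0^{3/2})$ is subdominant.

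By Appendix B, the spectrum of $H_k$ consists of three ladders $\lambda_\nu(\xi)+3F\mathbb Z$, one per band, up to $O(e^{-c/F})$. For non-exceptional $F$, every crossing of ladder 1 with another ladder in $|\xi|\le2\xi_0$ has relative slope at least $F$. At such a crossing the remaining ladder is at distance at least $F^5$.

Each of these $O(1/F)$ crossings is avoided, with a minimal gap $g_r$ at a point $\xi_r$. Let $s_r=+1$ if ladder 1 passes from below to above, and $s_r=-1$ otherwise. Choose $\xi_*\in[\xi_0,2\xi_0]$ such that at $\pm\xi_*$ ladder 1 is at distance at least $F^5$ from the others. We shall prove

$$
F(\bar\sigma-1)=-\frac\pi2\sum_{|\xi_r|<\xi_*}s_rg_r+\text{subdominant terms}. \tag{23}
$$

**Near a crossing.** In a real frame with derivatives $O^*(1)$, the two nearly degenerate levels have the Hamiltonian $\bar\varepsilon+\frac12\mathbf b\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ denotes the Pauli matrices. Write $g=|\mathbf b|$, $\hat{\mathbf b}=\mathbf b/g$ and $\zeta=\xi-\xi_r$. Then

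$$
\mathbf b=\mathbf b_r+\zeta\,\mathbf b_r'+O^*(\zeta^2),\qquad \mathbf b_r\perp\mathbf b_r',\qquad|\mathbf b_r|=g_r .
$$

Comparing $g$ with the ladders at $\zeta$ equal to a high power of $F$ gives $v=|\mathbf b_r'|\ge F/2$.

The matrix elements of $\rho$ that leave this two-dimensional space are $O^*(\delta_0)$. Since $\rho$ is close to $P$, its compression is a rank-one projector $\frac12(1+\mathbf p\cdot\boldsymbol\sigma)$ up to $O^*(\delta_0^2)$. The unit vector $\mathbf p$ has Lipschitz constant $O^*(1)$, and $|\mathbf b\times\mathbf p|=O^*(\delta_0)$.

Between $\zeta=0$ and $\zeta=g_r/v$ the vector $\hat{\mathbf b}$ turns by about $\pi/4$, while $\mathbf p$ changes by $o(1)$. Hence $g_r=O^*(\delta_0)$. For a 1–3 crossing the same argument applies to the state evolved from the two lowest bands. It shows that $g_r$ is then subdominant.

Evaluating $\mathbf b\times\mathbf p$ at $\zeta=w$ gives $\mathbf p=s_r\mathbf b_r'/v+O^*(w)$ on $|\zeta|\le w$. The sign is fixed by the occupation of ladder 1, established in the next step. Let $\varsigma=s_r\operatorname{sgn}\zeta$, and let $\varepsilon_{\rm occ}=\bar\varepsilon+\varsigma g/2$. Then

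$$
J=\varepsilon_{\rm occ}'-\tfrac14\,\varsigma\,g'\,|\mathbf p-\varsigma\hat{\mathbf b}|^2+O^*(\delta_0^2).
$$

In the second term, replace $\mathbf p$ by its leading value and $\mathbf b$ by its linear part, whose length is $g_0=\sqrt{g_r^2+v^2\zeta^2}$. The error is $O^*(wg_r/g_0+w^2)$, with integral $O^*(\delta_0^{3/2})$ over $|\zeta|\le w$. Extending the integral to the whole line costs $O^*(g_r^2/w)$. The second term therefore contributes

$$
s_r\int_0^\infty\frac{v\zeta}{g_0}\Big(\frac{v\zeta}{g_0}-1\Big)\,v\,d\zeta=s_r\Big(1-\frac\pi2\Big)g_r .
$$

The function $\varepsilon_{\rm occ}$ jumps by $s_rg_r$ at $\zeta=0$. The window thus contributes the total change of $\varepsilon_{\rm occ}$, minus $\frac\pi2s_rg_r$.

**Between the windows.** Here the level $\varepsilon_{\rm occ}$ that follows ladder 1 is isolated by some distance $g$. Its occupation satisfies $n(1-n)\le\delta_0^2/g^2\ll1$. Far from the crossings $n$ is close to one, because $\rho$ is close to $P$. By continuity it remains so up to the windows.

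Hence $J=\varepsilon_{\rm occ}'+O(\delta_0^2/g^2)$. Since $1/g=O^*(1/\zeta)$, with $\zeta$ measured from the nearest crossing, the error integrates to $O^*(\delta_0^2/w)$. Up to subdominant terms,

$$
\int_{-\xi_*}^{\xi_*}J\,d\xi=\varepsilon_{\rm occ}(\xi_*)-\varepsilon_{\rm occ}(-\xi_*)-\frac\pi2\sum_rs_rg_r. \tag{24}
$$

**The rest of the period.** On $[\xi_*,2\pi/3-\xi_*]$ the commutator $\delta_k$ is itself subdominant, and we need no information about the crossings. Set

$$
\tau=\frac{2\pi}{3F},\qquad z_m=e^{i\tau\varepsilon_m},\qquad Z=\sum_{m=0}^2n_mz_m .
$$

Both $e^{i\tau H}$ and $\rho$ commute with $T^3$. In each Bloch fibre the first is $\operatorname{diag}(z_0,z_1,z_2)$. The second is a rank-one projector, continuous in the Bloch momentum.

The vector spanning this projector is an eigenvector of $e^{i\tau H}$ up to $\tau\delta_k$. Its expectation value is thus within $\tau\delta_k$ of the set $\{z_m\}$. By continuity this expectation varies by at most $6\tau\delta_k$ over the fibres. Averaging over the fibres gives

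$$
\sum_mn_m|z_m-Z|^2=1-|Z|^2\le(7\tau\delta_k)^2 .
$$

Now

$$
Z'-i\tau JZ=\sum_m(n_m'+i\tau n_m\varepsilon_m')(z_m-Z),\qquad |n_m'|\le2\sqrt{n_m}\,\big(\|\psi_m'\|+\|\rho'\|\big).
$$

By Eq. (16), $\tau\int J\,d\xi$ equals the change of $\arg Z$, up to a subdominant term.

At $\pm\xi_*$ we have $Z=e^{i\tau\varepsilon_{\rm occ}}+O^*(\delta_0^2)$. Moreover $Z(\xi+2\pi/3)=e^{i\tau F}Z(\xi)$. This region therefore contributes $\varepsilon_{\rm occ}(-\xi_*)+F-\varepsilon_{\rm occ}(\xi_*)$, modulo $3F$. Adding Eq. (24), and fixing the multiple of $3F$ by Theorem 1, proves Eq. (23).

### D. The leading correction

Only the 1–2 crossings matter in Eq. (23). Appendices B and C give their gaps:

$$
g_r=\frac{3F}{\pi}\,e^{-\gamma(\xi_r)/F+\beta(\xi_r)}\,[1+O(F)],\qquad \beta(0)=0,\qquad\beta'(0)=\frac2{\sqrt3}I_gR_g, \tag{25}
$$

where $\beta$ is analytic. They also give

$$
\lambda_\nu'=\Big\langle\frac{-6\sin3\xi+2\sqrt3\,FR(E_\nu)}{D'(E_\nu)}\Big\rangle+O(F^2). \tag{26}
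$$

Here $E_\nu$ is the band energy, and brackets denote the average over the Bloch momentum.

We have $D'>0$ on band 1 and $D'<0$ on band 2. At $\xi=0$ the averaging measure is $|D'|\,dE/(\pi|Y|)$. It follows that $\Delta=\lambda_2-\lambda_1$ has a minimum at

$$
\xi_b=\frac{FR_b}{3\sqrt3}+O(F^2),\qquad\text{with}\quad \Delta''(\xi_b)=18I_b+O(F).
$$

The minimum value is $\Delta_0+O(F^2)$ modulo $3F$, as shown in Appendix B.

The crossings $\Delta\in3F\mathbb Z$ thus come in pairs $\xi_r^\pm$, which we label by $r=0,1,\dots$. Their signs are $+1$ at $\xi_r^-$ and $-1$ at $\xi_r^+$. Since $\Delta$ is even at leading order in $F$, for $r\le\ell^2$ we have

$$
\xi_r^\pm=\xi_b\pm d_r+O(Fd_r^2),\qquad d_r^2=\frac{F(r+\vartheta_F)}{3I_b}\,[1+O(F\ell^2)].
$$

Here $\vartheta_F\in(0,1)$ equals $\vartheta+O(F)$ modulo one.

The two members of a pair cancel at leading order. By Eq. (25), each gap is

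$$
\frac{3F}{\pi}\,e^{-\gamma/F}\,e^{-(r+\vartheta_F)I_g/I_b}\,[1+o(1)].
$$

The logarithm of the ratio of the gap at $\xi_r^-$ to the gap at $\xi_r^+$ is

$$
2d_r\Big[\frac{\gamma''(0)\xi_b}{F}-\beta'(0)\Big]+O(F\ell^2)=\frac4{\sqrt3}\,I_g(R_b-R_g)\,d_r+O(F\ell^2).
$$

Pairs with $r>\ell^2$ contribute $O^*(e^{-\gamma/F-c\ell^2})$, because $\gamma(\xi)\ge\gamma+c\xi^2$. Summing the pairs in Eq. (23), and using the continuity and periodicity of $\mathcal S$, gives Eq. (12). This proves Theorem 2.

## IV. Conclusions

Zener tunnelling does not destroy the quantized Hall current of the clean Harper-Hofstadter model, however long one waits. The deviation is bounded by a tunnelling amplitude times a power of $1/F$, because the eigenvector curve has polynomial length. A logarithmic number of Bloch periods suffices to prepare a state with this accuracy.

At flux $1/3$ the remaining correction comes from the avoided crossings at the final force. Its exponent is that of the tunnelling amplitude, which is half that of the Zener probability. Its leading term does not depend on $K$, in line with the weak dependence on $t_0$ reported in Ref. [10]. It is nonzero because Berry curvature displaces the centre of the resonances from the point of strongest tunnelling.

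We have proved that the exponent is exact only at flux $1/3$, and we do not claim that the logarithm in $t_0$ is necessary. The proofs assume a force along a lattice axis and use conservation of the transverse momentum. They do not cover disorder or interactions.

## Appendix A: Length of the eigenvector curve

We prove Eq. (16) for $\psi=\psi_0$ and $\varepsilon=\varepsilon_0$.

**Localization.** Take any normalized eigenvector $\chi$ with eigenvalue in $[-5,5]$. For $|l|\ge10/F$ the eigenvalue equation gives $3|\chi(l)|\le|\chi(l+1)|+|\chi(l-1)|$. Hence

$$
|\chi(l)|\le(2/3)^{|l|-10/F}. \tag{A1}
$$

This also holds for restrictions of $H_k$ to finite intervals.

**Level spacing.** We use a Wronskian argument in the spirit of Ref. [16]. Let $\chi$ be another real eigenvector, at spectral distance $g\le1$. The Wronskian

$$
W(\psi,\chi)=\psi(l)\chi(l+1)-\psi(l+1)\chi(l)
$$

has increments $\pm g\psi\chi$, so $|W|\le g$.

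Let $l_0$ maximize $|\psi|$. By Eq. (A1), $|\psi(l_0)|\ge c\sqrt F$. The vector $u=\chi-\psi\,\chi(l_0)/\psi(l_0)$ vanishes at $l_0$, is $O(g/\sqrt F)$ at $l_0+1$, and solves $(H-\varepsilon)u=\pm g\chi$. Iterating this recurrence gives $|u(l)|\le ge^{M/F}$ for $|l|\le20/F$.

On the other hand $\langle\chi|u\rangle=1$, and the remaining sites contribute $o(1)$ to this product. Therefore $g\ge g_*=e^{-M/F}$ for some $M$. Perturbation theory then gives $\|\psi''\|=O(g_*^{-2})$.

**Truncation.** Restrict $H_k$ to $d$ sites centred at the origin, with $d$ a large multiple of $1/F$. By Eq. (A1), eigenvectors of either operator with eigenvalue in $[-5,5]$ are approximate eigenvectors of the other, with error $e^{-cd}$. The restriction therefore has a unique eigenvalue branch near $\varepsilon$. Its eigenvector $\tilde\psi$ satisfies $\|\tilde\psi-\psi\|\le Me^{-cd}/g_*\le g_*^2$.

A polygon inscribed in the curve $\psi$, at $\lceil g_*^{-2}\rceil$ equally spaced values of $k$, reproduces its length up to $O(1)$. Moving the vertices to $\tilde\psi$ costs another $O(1)$. It remains to bound the length of $\tilde\psi$.

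**Counting oscillations.** Let $\Xi(z,k)$ be the characteristic polynomial of the restriction, and let $\Xi_l$ be its minor with site $l$ deleted. At the eigenvalue, $\tilde\psi(l)^2=\Xi_l/\partial_z\Xi$. Every solution of $\tilde\psi(l)^2=y^2$ is thus a zero of the resultant in $z$ of $\Xi$ and $\Xi_l-y^2\partial_z\Xi$.

These polynomials have total degrees at most $d$ and $d-1$ in $(z,\cos k,\sin k)$. The resultant is therefore a trigonometric polynomial of degree less than $d^2$. All eigenvalues are simple, so it vanishes identically only if the squared $l$th component of some eigenvector is identically $y^2$. This happens for finitely many $y$.

For all other $y$ there are at most $2d^2$ solutions, and so

$$
\int_0^{2\pi}|\partial_k\tilde\psi(l)|\,dk=\int_0^1\#\{k:\tilde\psi(l)^2=y^2\}\,dy\le2d^2 .
$$

Summing over $l$ bounds the length by $2d^3=O(F^{-3})$.

## Appendix B: Ladders and avoided crossings at flux 1/3

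**The ladders.** On Bloch waves $e^{i\kappa l}u_l$ with $u_{l+3}=u_l$, the operator $h_k$ is a $3\times3$ matrix $\hat h(\kappa,\xi)$. Its eigenvalues $E_\nu$ solve $D(E)=2\cos3\xi-2\cos3\kappa$ and are simple. In this representation $H_k=\hat h-iF\partial_\kappa$.

We use the standard superadiabatic iteration for analytic matrices with separated eigenvalues [17]. In a fixed complex neighbourhood of the real $(\kappa,\xi)$, it provides an analytic matrix $\hat h^F=\hat h+O(F)$. This matrix is Hermitian at real points, has the periodicity of $\hat h$, and has an asymptotic expansion in $F$. Its eigenvalues are $E_\nu+O(F^2)$, and its eigenprojectors satisfy

$$
\hat h=\hat h^F+iF\sum_\nu(\partial_\kappa\Pi_\nu^F)\Pi_\nu^F+O(e^{-c/F}).
$$

Without the last term, $H_k$ is diagonalized exactly by the orthonormal vectors

$$
\phi_\nu(l)=\frac3{2\pi}\int_0^{2\pi/3}d\kappa\;e^{i\kappa l-\frac iF\int^\kappa(E_\nu-\lambda_\nu)}\,[u_{\nu,l}(\kappa)+O(F)] \tag{B1}
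$$

and their translates by multiples of three sites. Here $u_\nu$ is a parallel-transported unit eigenvector of $\hat h$. In particular $P\phi_\nu=\delta_{\nu1}\phi_\nu+O(F)$.

Periodicity of the integrand fixes $\lambda_\nu$ modulo $3F$:

$$
\lambda_\nu=\langle E_\nu-F\mathcal A_\kappa\rangle+O(F^2),\qquad \lambda_\nu'=\langle\partial_\xi E_\nu+F\Omega_\nu\rangle+O(F^2). \tag{B2}
$$

Here $\mathcal A=i\langle u|du\rangle$ is the Berry connection in a periodic gauge, and $\Omega=\partial_\kappa\mathcal A_\xi-\partial_\xi\mathcal A_\kappa$. Together with Eq. (C1), this gives Eq. (26).

At $\xi=0$ the chain is symmetric under $l\to-l$. The odd band-edge states are the periodic state $(0,1,-1)$ at $E=0$ and the antiperiodic state $(0,1,1)$ at $E=-2$. Bands 1 and 2 each contain exactly one of them, so their Zak phases agree [18]. Hence $\Delta(0)=\Delta_0+O(F^2)$ modulo $3F$, and the same holds for $\Delta(\xi_b)$.

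**Exceptional forces.** At $\xi=0$ we have $D'\le12$ on band 1 and $D'\ge12$ on band 3. By Eq. (26), both $\lambda_2-\lambda_1$ and $\lambda_3-\lambda_1$ have nondegenerate minima at $\xi=O(F)$. The difference $\tilde\Delta=\lambda_3-\lambda_2$ has a nondegenerate maximum there.

In this paragraph we replace each $\lambda_\nu$ by its expansion through order $F^6$, which is smooth in $F$. We require two conditions on $|\xi|\le3\xi_0$:

- (i) Both minima are at distance at least $F^{3/2}$ from $3F\mathbb Z$.
- (ii) At each 1–2 crossing, $\tilde\Delta$ is at distance at least $F^3$ from $3F\mathbb Z$.

Condition (i) removes measure $O(F^{1/2})$ from a unit interval of $1/F$. It forces $|\xi|$ and the relative slope to exceed $cF^{3/4}$ at every crossing of ladder 1.

Along a crossing $\Delta=3mF$,

$$
\frac{d(\tilde\Delta/F)}{d(1/F)}=\tilde\Delta-\frac{\tilde\Delta'}{\Delta'}\,\Delta+O(F).
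$$

This lies between two positive constants, since $\tilde\Delta'/\Delta'$ is negative and bounded. Condition (ii) thus removes measure $O(F^2)$ for each of the $O(1/F)$ crossings.

Finally, ladder 2 cannot lie within $F^5$ of a 1–3 crossing. Otherwise a 1–2 crossing at distance $O(F^4)$ would violate (ii). These are the properties used in Sec. III C.

**The size of a gap.** At the centre $\xi_r$ of a 1–2 crossing, choose the translates of $\phi_1$ and $\phi_2$ that are in resonance. The exact eigenvectors $\psi_\pm$ are unitary combinations of them, up to $O(e^{-c/F})$. By Sec. III C, both occupations are $1/2+O^*(w)$. The coefficients of $\psi_+$ therefore obey $|c_1|^2=1/2+O(F\ell)$, and so $|c_1c_2|=1/2+O(F^2\ell^2)$.

Let $E_l=\lambda_1+Fl$ be the local energy, and let $(a,b)$ be the gap of $h_k$. A contour shift in Eq. (B1) shows that $\phi_\nu$ is exponentially small wherever $E_l$ is at a fixed distance from band $\nu$. Summing the increments of the Wronskian up to a site inside the gap gives

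$$
|W(\psi_+,\psi_-)|=\tfrac12\,g_r\,[1+O(F)]. \tag{B3}
$$

Now take $E_l$ in a small fixed interval above $a$, and move the contour for $\phi_1$ to $\operatorname{Im}\kappa=L(E_l)$. On this line $E_1$ is real only when $\operatorname{Re}\kappa\in\frac\pi3\mathbb Z$. The modulus of the exponential therefore has one maximum per period, at the nondegenerate saddle $\pi+iL$. The same argument applies to $\phi_2$ just below $b$, with saddle $\pi-iL$.

Up to constant phases and relative errors $O(F)$, measured on pairs of neighbouring sites, the saddle values are

$$
\begin{aligned}
\chi_1(l)&=3(-1)^l\sqrt{\frac{F}{2\pi}\Big|\frac{dL}{dE}\Big|}\;e^{-\frac1F\int_a^{E_l}L\,dE}\;u_{1,l}(\pi+iL),\\
\chi_2(l)&=3(-1)^l\sqrt{\frac{F}{2\pi}\Big|\frac{dL}{dE}\Big|}\;e^{-\frac1F\int_{E_l}^bL\,dE}\;u_{2,l}(\pi-iL).
\end{aligned} \tag{B4}
$$

We choose the two intervals so close to the edges that these terms dominate the $O(e^{-c/F})$ errors above. We then take $\xi_0$ small enough that the intervals stay at such distances from the edges.

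On compact parts of the gap the three-step transfer matrix is analytic and hyperbolic. Two successive diagonalizations leave an error $O(F^2)$ per step, over $O(1/F)$ steps. The discrete Levinson argument [19] then gives two exact solutions of the form

$$
(-1)^l\,e^{\mp\frac1F\int^{E_l}L\,dE}\,[A_l^\mp(E_l)+O(F)],
$$

with $A^\mp$ analytic in $E$ and 3-periodic in $l$.

Matching on the two edge intervals identifies $A^\mp$ with the amplitudes in Eq. (B4), which therefore continue analytically across the gap. It also fixes the coefficients of the decaying and growing solutions in $\psi_\pm$. These are the entries of the unitary matrix above, up to $O(F)$.

Evaluate the Wronskian at a site where the two exponentials are comparable. The unitary matrix has determinant of modulus one, so

$$
|W(\psi_+,\psi_-)|=|W(\chi_1,\chi_2)|\,[1+O(F)].
$$

Since $\hat h(-\kappa)=\hat h(\kappa)^T$, two Bloch waves $e^{i\kappa l}u_l$ and $e^{-i\kappa l}\tilde u_l$ of equal energy satisfy

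$$
3iW=\tilde u^T(\partial_\kappa\hat h)u=\frac{dE}{d\kappa}\,\tilde u^Tu .
$$

Parallel transport keeps $\tilde u^Tu$ constant. Its modulus is thus the norm $e^\beta$ that $u_1$ acquires on transport from $E=a$ to $E=b$, along $\kappa=\pi+iL(E)$ and around $E=-\sqrt2$. This is the geometric amplitude factor of Ref. [20].

We conclude that $|W(\chi_1,\chi_2)|=\frac{3F}{2\pi}e^{\beta-\gamma(\xi)/F}$. With Eq. (B3), this proves the first formula in Eq. (25).

At $\xi=0$, reflection combined with complex conjugation makes $\hat h$ real symmetric in a fixed orthonormal basis. Transport then preserves $u^Tu$ in that basis, so $\beta(0)=0$.

In general $\beta=\operatorname{Re}\,i\int\mathcal A_\kappa\,d\kappa$, in a gauge normalized at both real endpoints. Differentiating in $\xi$, the endpoint terms are purely imaginary, and

$$
\beta'=\operatorname{Re}\int\Omega\,dL .
$$

At $\xi=0$ we have $dL=D'\,dE/(3Y)$. Equation (C1) now gives the value of $\beta'(0)$ in Eq. (25).

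## Appendix C: Berry curvature and the sign of the correction

A closed form of the curvature at flux $1/3$ is known [21]. We derive the version needed here.

Write $\hat h=-(U+U^\dagger+V+V^\dagger)$, where $UV=e^{2\pi i/3}VU$, $U^3=e^{3i\kappa}$ and $V^3=e^{3ik}$. Put $\Lambda=2\cos3\kappa+2\cos3k$ and $\mathcal G=(z-\hat h)^{-1}$, and let subscripts denote derivatives. The sum-over-states formula shows that $2i\Omega_\nu$ is the residue at $z=E_\nu$ of

$$
\operatorname{tr}\big(\mathcal G^2\hat h_\kappa\mathcal G\hat h_k-\mathcal G^2\hat h_k\mathcal G\hat h_\kappa\big)=\sum_{m,n\ge0}\frac{m-n}{z^{m+n+3}}\operatorname{tr}\big(\hat h^m\hat h_\kappa\hat h^n\hat h_k\big),
$$

where the series holds for large $z$. This function has at most double poles, so it is a polynomial divided by $(D(z)+\Lambda)^2$.

The trace of $U^iV^j$ vanishes unless $3$ divides both $i$ and $j$. This gives

$$
\operatorname{tr}\hat h[\hat h_\kappa,\hat h_k]=\operatorname{tr}\hat h^3[\hat h_\kappa,\hat h_k]=0,\qquad
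\operatorname{tr}\hat h^2[\hat h_\kappa,\hat h_k]=-12\sqrt3\,i,\qquad
\operatorname{tr}\hat h^2\hat h_\kappa\hat h\hat h_k=-3\sqrt3\,i\Lambda .
$$

The polynomial is therefore $-6\sqrt3\,i\,(4z+\Lambda)$. Taking the residue, with $\Lambda=-D(E)$, we obtain

$$
\Omega=\frac2{\sqrt3}\,\frac{4+8E^2-E^4}{(E^2-2)^3}=\frac{2\sqrt3\,R(E)}{D'(E)} . \tag{C1}
$$

On $B$ we have $R-1=2E^2(6-E^2)/(E^2-2)^2\ge0$, so $R_b>1$.

On the gap we use the following identity, which can be checked with $Y^2=D(D-4)$ and $YY'=(D-2)D'$:

$$
1-R=\frac{(E+2)(-2E^3+5E^2+E-2)}4+\frac{D'}{12}+Y\frac{d}{dE}\Big[\frac{Y\,(E-1)}{4(E^2-2)}\Big].
$$

Divide by $Y$ and integrate across the gap. The last two terms give zero, because $D=4$ and $Y=0$ at both ends. The cubic in the first term is positive at $E=-0.7$ and grows as $E$ decreases. That term is thus positive on $(-2,1-\sqrt3)$, and $R_g<1$.
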